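\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\X{\mathcal X}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Leb{\mathcal L}
\newcommand\ii{\mathrm i}
\let\eps\varepsilon
\let\ms\mathsf

\begin{document}

\title[Lipschitz Equivalence and the Classification Problem]
{Lipschitz Equivalence of Self-similar Sets with Equal Ratios and the
Classification Problem for Compact Metric Spaces}
\author{Claude}
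\date{Autonomous unpublished manuscript}

\begin{abstract}
Xi and Xiong classified totally disconnected self-similar sets with the open
set condition and commensurable ratios by ideal classes. For $N$
similarities of one ratio, their theorem leaves a single Lipschitz class.
We prove that if either total disconnectedness or the open set condition is
removed, the problem for equal ratios becomes as hard as the Lipschitz
classification of all compact metric spaces: it is a complete $K_\sigma$
equivalence relation.

This happens for connected planar sets with the open set condition, for
planar Cantor sets without exact overlaps, and, when both hypotheses are
removed, for subsets of the line. In each case it is enough to vary one real
translation parameter. Consequently none of these classes has a Borel
complete invariant made of real numbers, countable rings, modules, ideal
classes or any other countable structures.
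\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

We write $E\simeq F$ if there is a bi-Lipschitz bijection between the metric
spaces $E$ and $F$. Since the work of Cooper and Pignataro~\cite{CP},
Falconer and Marsh~\cite{FM} and David and Semmes~\cite{DS}, a central aim
in this subject has been to find complete invariants for self-similar sets
under $\simeq$.

Recall that an iterated function system (IFS) of contracting similarities
$S_1,\dots,S_N$ of $\R^d$ has a unique nonempty compact attractor
$E=\bigcup_iS_i(E)$. It satisfies the \emph{open set condition} (OSC) if the
sets $S_i(O)$ are disjoint subsets of $O$ for some nonempty open set $O$. It
satisfies the TDC if $E$ is totally disconnected. It has an \emph{exact
overlap} if two different words in the $S_i$ define the same map.

Xi and Xiong~\cite{XX} proved that under the OSC and the TDC, sets with
commensurable ratios are classified by the dimension, the commensurability
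class of the ratios and an ideal class. One consequence is the following.

\begin{thm*}[Xi and Xiong~\cite{XX}]
Fix $N$ and $r$. All attractors of IFSs that consist of $N$ similarities of
ratio $r$ and satisfy the OSC and the TDC are Lipschitz equivalent.
\end{thm*}

They also pointed out that no effective method was available for sets with
nontrivial connected components, and that the geometry of overlapping sets
was little understood. It is natural to hope that some richer algebraic
object replaces the ideal class in these cases. We show that no such object
exists, even when all the ratios are equal.

\subsection{Main results}

Let $\X=\prod_{j\ge1}\{1,\dots,j\}$, with the product topology. For
$x,x'\in\X$, write
\[x\sim x'\iff\sup_j|x_j-x'_j|<\infty.\]

\begin{thm}\label{t:main}
There are three families $(K_x)$, $(C_x)$ and $(F_x)$ of self-similar sets,
indexed by $x\in\X$ and generated by similarities of ratio $1/201$, such
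that
\begin{enumerate}[\upshape(a)]
\item $K_x\subset\R^2$ is connected, its IFS satisfies the OSC, and any two
of its first level copies have at most one common point;
\item $C_x\subset\R^2$ is totally disconnected, and its IFS has no exact
overlaps;
\item $F_x\subset\R$, and its IFS consists of maps $y\mapsto y/201+t$.
\end{enumerate}
Let $(E_x)$ be any one of these families. The IFS of $E_x$ depends on $x$
only through one real translation parameter of one map, and this parameter
is continuous in $x$. Moreover,
\begin{equation}\label{eq:main}
E_x\simeq E_{x'}\iff x\sim x'.
\end{equation}
For all $x,x'\in\X$ there is a homeomorphism $E_x\to E_{x'}$ which, together
with its inverse, is H\"older continuous with every exponent less than~$1$.
\end{thm}

Thus the members of one family have the same topology and the same
Hausdorff, packing and box dimensions. Part~(a) drops only the TDC from the
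theorem of Xi and Xiong, and part~(b) drops only the OSC.

\subsection{Classification problem}

An equivalence relation $R$ on a standard Borel space is \emph{Borel
reducible} to another one, $R'$, if there is a Borel map $\varphi$ with
$u\,R\,v\iff\varphi(u)\,R'\,\varphi(v)$. A classification by countable
structures is a Borel reduction to isomorphism of countable structures. Real
numbers, countable rings and modules, and sequences of these can all be
coded by countable structures, whose isomorphism is the orbit relation of a
Polish group action; see~\cite{Gao}. We use two known theorems.

\begin{thm*}[Rosendal~\cite{Ro}]
Every $K_\sigma$ equivalence relation on a Polish space is Borel reducible
to $\sim$. Lipschitz equivalence of compact metric spaces and the relation
$\sim$ are Borel reducible to each other.
\end{thm*}

\begin{thm*}[Kechris and Louveau~\cite{KL}]
Eventual equality of sequences in $(2^\N)^\N$ is not Borel reducible to the
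orbit relation of any Borel action of a Polish group.
\end{thm*}

Eventual equality is a $K_\sigma$ relation. Composing the reductions of
Rosendal with \eqref{eq:main} therefore gives the following result.

\begin{thm}\label{t:univ}
Consider one of the following classes of IFSs with equal ratios: planar
IFSs with the OSC and a connected attractor; planar IFSs with the TDC and no
exact overlaps; IFSs on the line.
\begin{enumerate}[\upshape(i)]
\item There is a Borel map assigning to every compact metric space $M$ an
IFS in the class, with attractor $E_M$, such that
$M\simeq M'\iff E_M\simeq E_{M'}$.
\item Lipschitz equivalence in the class is not Borel reducible to the orbit
relation of any Borel action of a Polish group. In particular, it has no
classification by countable structures.
\end{enumerate}
\end{thm}

Since attractors are compact metric spaces, the complexity in (i) is the
largest possible.

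\subsection{More results on the line}

The sets $F_x$ contain intervals. For Cantor subsets of the line we prove
only the weaker statement that there are continuum many classes. Let
$G_\lambda$ be the attractor of $y/3$, $(y+1)/3$, $(y+\lambda)/3$. It is a
Cantor set when $\lambda$ is irrational~\cite{Ke}.

\begin{prop}\label{p:three}
There is a perfect set of irrational numbers $\lambda$ for which the sets
$G_\lambda$ are pairwise not Lipschitz equivalent.
\end{prop}

\begin{ques}
Does Theorem~\ref{t:univ} hold for totally disconnected self-similar subsets
of the line with equal ratios?
\end{ques}

Our results also leave untouched the problem of Falconer and Marsh on
strongly separated sets with non-commensurable ratios.

Section~\ref{sec:known} compares the results with earlier work.
Section~\ref{sec:dist} constructs $K_x$ and computes its metric.
Section~\ref{sec:idea} explains the main ideas and builds the bi-Lipschitz
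maps. Parts (a), (b) and (c) of Theorem~\ref{t:main} are proved in
Sections~\ref{sec:conn}, \ref{sec:cantor} and~\ref{sec:line}.

\section{Known Results on Lipschitz Equivalence}\label{sec:known}

\subsection{The separated case}

For strongly separated sets, algebraic invariants were found
in~\cite{CP,FM,RRW}. Recent work on embeddings and surjections between such
sets includes~\cite{RX,Ga}. Touching copies were first handled by Rao, Ruan
and Xi~\cite{RRX}, and then in~\cite{LL,DLL,XX}.

\subsection{The overlapping case}

Several families with exact overlaps have been studied through finite
graph-directed systems or augmented trees~\cite{CJL,JWX,Luo}. These methods
need finitely many local patterns. The proof of Theorem~\ref{t:main}(b) uses
instead a phenomenon known from Kenyon's work~\cite{Ke}: in one family of
digit sets, both tiles and null sets can occur densely.

\subsection{The connected case}

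Wen and Xi~\cite{WX} found two self-similar arcs of the same dimension that
are not Lipschitz equivalent. Fractal squares of small order were examined
in~\cite{LuLi}. The quantity we use in Section~\ref{sec:conn} measures the
failure of bounded turning, which is also what distinguishes the arcs
of~\cite{WX}. The study of relative positions of small copies goes back to
Bandt and Graf~\cite{BG}. Bandt and Rao~\cite{BR} used addresses of
intersection points to construct planar examples. What is new here is that
an arbitrary sequence is stored in one intersection point, and that its
class modulo bounded sequences is exactly what bi-Lipschitz maps preserve.

\section{The Geometry of One Overlap}\label{sec:dist}

Throughout, $n=201$. The constants implied by $\lesssim$ and $\asymp$ are
absolute. Lebesgue measure on $\R$ is denoted by $\Leb$.

\subsection{The parameter}

\begin{defn}[schedule]
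A \emph{schedule} is a pair of sequences of positive integers $(k_j)$,
$(L_j)$ such that
\[k_{j+1}>k_j+L_j+j\quad\text{and}\quad L_{j+1}\ge L_j+j\qquad(j\ge1).\]
\end{defn}

Any schedule works for parts (a) and (c). A particular one is chosen for (b)
in Section~\ref{sec:cantor}. Note that $j/k_j\to0$.

Given $x\in\X$, put $\ell_0=0$ and $\ell_j=L_j+x_j$. This sequence is
increasing. For $k\ge1$, define
\[e_k=\begin{cases}120,&k_j<k\le k_j+\ell_j\text{ for some }j,\\
130,&\text{otherwise},\end{cases}\qquad
g_k=\begin{cases}n^{-\ell_j},&k=k_j,\\1,&k\notin\{k_1,k_2,\dots\}.\end{cases}\]
For $k\ge0$ let $\tau_k=\sum_{i>k}e_in^{k-i}$, and let $\tau=\tau_0$. Then
$\tau$ is continuous in $x$, and
\begin{equation}\label{eq:tau}
\tau_k\in[0.6,\,0.65],\qquad n\tau_{k-1}=e_k+\tau_k.
\end{equation}
If $e_k$ is followed by a run of exactly $\ell$ digits $120$, then
$\tau_k-0.6$ lies between $10n^{-\ell-1}$ and $n^{-\ell}/20$. Hence
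\begin{equation}\label{eq:gap}
g_k/n\le\tau_k-0.6\le g_k\qquad\text{whenever }e_k=130.
\end{equation}
Objects attached to a second point $x'\in\X$ carry a prime.

\subsection{The IFS}

Identify $\R^2$ with $\mathbb C$. Let $\mathcal G$ be the tree formed by the
unit lattice edges of the following polygonal paths, oriented as shown.
\begin{itemize}
\item The trunk:
$0\to6\to6-2\ii\to100-2\ii\to100+2\ii\to195+2\ii\to195\to201$.
\item Five stems: $21-2\ii\to21$, \ $51-2\ii\to51$, \ $90-2\ii\to90$, \
$179+2\ii\to179$ and $145+2\ii\to145+\ii$.
\item Two arms, of seven edges each:
\[145+\ii\to140+\ii\to140\to141,\qquad145+\ii\to150+\ii\to150\to151.\]
\item Four more edges: $20\to21$, \ $51\to50$, \ $90\to91$ and $179\to180$.
\end{itemize}
The alphabet $\A$ consists of the edges of $\mathcal G$ and two further unit
segments $\ms q$ and $\ms u$. We name the following letters, all of which
lie on the real axis:
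\begin{gather*}
\ms s=(0\to1),\quad \ms o=(20\to21),\quad \ms v=(51\to50),\quad
\ms p=(90\to91),\quad \ms q=\ms p+\tau,\\
\ms a=(140\to141),\quad \ms b=(150\to151),\quad \ms w=(179\to180),\\
\ms u=\ms w+0.6,\quad \ms z=(200\to201).
\end{gather*}
For a letter $d=(\zeta_0\to\zeta_1)$ put
$S_d(\xi)=\bigl(\zeta_0+(\zeta_1-\zeta_0)\xi\bigr)/n$. Let $K_x$ be the
attractor of $\{S_d\}_{d\in\A}$. Only $S_{\ms q}$ depends on $x$.

We write $S_\omega$ for the composition along a word $\omega$,
$\pi\colon\A^\N\to K_x$ for the coding map, and $\sigma$ for the shift. Note
that $\pi(\ms s^\infty)=0$ and $\pi(\ms z^\infty)=1$.

Let $\Omega$ be the closed rhombus with vertices $0$, $1$,
$\frac12\pm\frac\ii4$, and let $R_d=nS_d(\Omega)$ be the rhombus with long
diagonal $d$.

\begin{lem}\label{l:first}
\begin{enumerate}[\upshape(a)]
\item $S_d(\Omega)\subset\Omega$ for all $d$. Hence $K_x\subset\Omega$.
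\item If $\alpha$ begins with exactly $m\in[0,\infty]$ letters $\ms s$, then
$|\pi(\alpha)|\asymp n^{-m}$. The same holds for $\ms z$ and
$|1-\pi(\alpha)|$.
\item If $d\ne d'$ are edges of $\mathcal G$ with a common vertex $\zeta$,
then $|\xi-\eta|\asymp|\xi-\zeta|+|\eta-\zeta|$ for $\xi\in R_d$ and
$\eta\in R_{d'}$.
\item For all other pairs $d\ne d'$, except $\{\ms p,\ms q\}$ and
$\{\ms w,\ms u\}$, we have $\dist(R_d,R_{d'})\gtrsim1$.
\end{enumerate}
\end{lem}

\begin{proof}
The rhombus $n\Omega$ is given by
$2|\im\xi|\le\min(\re\xi,201-\re\xi)$. It contains $R_d$ if $d$ lies on the
axis. Every other $R_d$ lies in $[5.75,195.25]\times[-2.25,2.25]$. This
proves (a). Part (b) follows because $\re\xi\ge1$ on $R_d$ for $d\ne\ms s$,
and $\re\xi\le200$ on $R_d$ for $d\ne\ms z$.

Part (c) holds because the half angle $\arctan\frac12$ of a rhombus at
$\zeta$ is less than $\pi/4$. The squares having the lattice edges as
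diagonals tile the plane. For $d\in\mathcal G$, the rhombus $R_d$ lies in
the interior of its square, apart from the endpoints of $d$. So disjoint
edges have disjoint rhombi. Finally, $R_{\ms q}$ lies in
$[90.6,91.65]\times[-\frac14,\frac14]$ and $R_{\ms u}$ lies in
$[179.6,180.6]\times[-\frac14,\frac14]$. These boxes meet no other rhombi
except $R_{\ms p}$ and $R_{\ms w}$, respectively. This proves (d).
\end{proof}

\subsection{The distance formula}

The next lemma says that of all pairs of children of two overlapping copies,
one pair overlaps again and at most one other pair can be close.

\begin{lem}\label{l:overlap}
Let $e\in\{120,130\}$, $\theta\in[0.6,0.65]$ and $d,d'\in\A$. Then
\[\dist(R_d,\,R_{d'}+e+\theta)\ge1/4,\]
except in the following cases.
\begin{enumerate}[\upshape(i)]
\item $(e,d,d')$ is $(120,\ms a,\ms o)$ or $(130,\ms b,\ms o)$. Here
$d'+e+\theta=d+\theta$ as oriented segments.
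\item $(e,d,d')=(130,\ms u,\ms v)$. Here the segments $d$ and $d'+e+\theta$
point towards each other, and their terminal points are $180.6$ and
$180+\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first rhombus lies in $\{\re\le201\}$ and the second in
$\{\re\ge120.6\}$. So we may assume that $d\subset\{\re\ge120\}$ and
$d'\subset\{\re\le81\}$. Then $d$ lies in the closed upper half plane and
$d'$ in the closed lower half plane. If one of them misses the real axis,
the imaginary parts on the two rhombi differ by at least $1/2$.

Otherwise the real projection of $R_d$ lies in one of
\[[139.75,141],\quad[149.75,151],\quad[178.75,180.6],\quad[194.75,201].\]
The projection of $R_{d'}+e+\theta$ lies in one of
\begin{align*}
&[120.6,126.9],\quad[140.6,141.9],\quad[170.6,171.9]&&\text{if }e=120,\\
&[130.6,136.9],\quad[150.6,151.9],\quad[180.6,181.9]&&\text{if }e=130.
\end{align*}
In the three places where these intervals meet, a pair involving a vertical
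edge or the edge $\ms w$ has projections at least $0.35$ apart. The
remaining pairs are those in (i) and (ii).
\end{proof}

Put $a_k=\ms a$ if $e_k=120$, and $a_k=\ms b$ if $e_k=130$.

\begin{defn}[exit time]\label{d:exit}
Suppose that $\alpha,\beta$ first differ at position $i$. If
$(\alpha_i,\beta_i)=(\ms p,\ms q)$, their \emph{exit time} is the least
$k\in[1,\infty]$ with $(\alpha_{i+k},\beta_{i+k})\ne(a_k,\ms o)$. The pair
is \emph{narrow} if moreover $k<\infty$ and
$(\alpha_{i+k},\beta_{i+k})=(\ms u,\ms v)$. If
$(\alpha_i,\beta_i)=(\ms w,\ms u)$, the exit time is defined in the same way
with $\ms a$ in place of $a_k$, and the pair is not narrow.
\end{defn}

\begin{prop}\label{p:dist}
Let $\alpha,\beta\in\A^\N$ first differ at position $i$, and let
$D=|\pi(\alpha)-\pi(\beta)|$. Up to exchanging $\alpha$ and $\beta$, one of
the following holds.
\begin{enumerate}[\upshape(I)]
\item $\alpha_i,\beta_i$ are edges of $\mathcal G$ and
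$S_{\alpha_i}(\epsilon)=S_{\beta_i}(\epsilon')$ for some
$\epsilon,\epsilon'\in\{0,1\}$. Then
\[D\asymp n^{-i}\bigl(|\pi(\sigma^i\alpha)-\epsilon|
+|\pi(\sigma^i\beta)-\epsilon'|\bigr).\]
\item $(\alpha_i,\beta_i)$ is $(\ms p,\ms q)$ or $(\ms w,\ms u)$, with exit
time $k$. If the pair is not narrow, then $D\asymp n^{-i-k}$; in particular
$D=0$ if $k=\infty$. If it is narrow, then
\begin{equation}\label{eq:narrow}
D\asymp n^{-i-k}\bigl(g_k+|1-\pi(\sigma^{i+k}\alpha)|
+|1-\pi(\sigma^{i+k}\beta)|\bigr).
\end{equation}
\item In every other case, $D\asymp n^{-i}$.
\end{enumerate}
\end{prop}

\begin{proof}
Cases (I) and (III) follow from Lemma~\ref{l:first}(c) and (d).

Let $(\alpha_i,\beta_i)=(\ms p,\ms q)$. By \eqref{eq:tau},
Lemma~\ref{l:overlap}(i) and induction, the map
$S_{\alpha_1\dots\alpha_{i+m}}^{-1}\circ S_{\beta_1\dots\beta_{i+m}}$ is the
translation by $\tau_m$ for $0\le m<k$. So $D=0$ if $k=\infty$. If
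$k<\infty$, then $D\le2n^{1-i-k}$, and $n^{i+k}D$ is the distance from a
point of $R_{\alpha_{i+k}}$ to a point of $R_{\beta_{i+k}}+e_k+\tau_k$.

By Lemma~\ref{l:overlap}, we get $D\asymp n^{-i-k}$ unless the pair is
narrow and $e_k=130$. This also proves \eqref{eq:narrow} when $e_k=120$,
since then $g_k=1$. In the remaining case the real parts of the two points
differ by
\[(\tau_k-0.6)+\bigl(1-\re\pi(\sigma^{i+k}\alpha)\bigr)
+\bigl(1-\re\pi(\sigma^{i+k}\beta)\bigr).\]
We have $1-\re\xi\ge|1-\xi|/2$ on $\Omega$. Together with \eqref{eq:gap}
this gives the lower bound in \eqref{eq:narrow}. The upper bound is the
triangle inequality.

For $(\ms w,\ms u)$ the argument is the same, with every $e_m$ replaced by
$120$ and every $\tau_m$ by $0.6$.
\end{proof}

\section{Main Ideas of the Proof}\label{sec:idea}

\subsection{Narrow gaps}

The copies $S_{\ms p}(K_x)$ and $S_{\ms q}(K_x)$ meet at one point, and they
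nearly meet at a sequence of places that converges to it. To describe these
places, put
\begin{equation}\label{eq:UV}
U_j=\ms p\,a_1\cdots a_{k_j-1}\,\ms u,\qquad
V_j=\ms q\,\ms o^{k_j-1}\,\ms v.
\end{equation}
The corresponding copies have diameter $n^{-k_j-1}$. By \eqref{eq:gap}, the
distance between their tips satisfies
\begin{equation}\label{eq:gamma}
n^{-k_j-\ell_j-2}\le\gamma_j:=|S_{U_j}(1)-S_{V_j}(1)|\le n^{-k_j-\ell_j-1}.
\end{equation}

Under the OSC and the TDC, the theorem of Xi and Xiong shows that such
narrow gaps can be removed by a bi-Lipschitz map. We make them visible by
putting something connected on both sides. This is the set itself in (a), an
interval in (c), and a very fine chain of points in (b). It gives the
necessity of $x\sim x'$.

\subsection{The exchange map}

For sufficiency we cannot use the map induced by the identity on addresses,
because the address of the intersection point depends on $x$. The two arms
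of $\mathcal G$ allow us to correct this address.

Let $\iota\colon\A\to\A$ exchange the $m$th edge of one arm with the $m$th
edge of the other, for $1\le m\le7$, and fix all other letters. It is an
automorphism of the oriented tree $\mathcal G$, and $\iota(\ms a)=\ms b$.

\begin{defn}[exchange map]\label{d:Phi}
Fix $x,x'\in\X$. A position $m$ of an address $\alpha$ is \emph{active} if,
for some $k\ge1$,
\[\alpha_{m-k}=\ms p,\qquad
\alpha_{m-k+1},\dots,\alpha_{m-1}\in\{\ms a,\ms b\},\qquad e_k\ne e'_k.\]
The address $\Phi(\alpha)$ is obtained by applying $\iota$ at all active
positions.
\end{defn}

\begin{prop}\label{p:exchange}
The formula $f(\pi(\alpha))=\pi'(\Phi(\alpha))$ defines a bijection
$f\colon K_x\to K_{x'}$. Both $f$ and $f^{-1}$ are H\"older continuous with
every exponent less than~$1$. If $x\sim x'$, then $f$ is bi-Lipschitz.
\end{prop}

\begin{proof}
Whether a position is active depends only on the preceding letters. Since
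$\iota$ fixes $\ms p$ and preserves $\{\ms a,\ms b\}$, the addresses
$\alpha$ and $\Phi(\alpha)$ have the same active positions. So $\Phi$ is an
involution, and it preserves the position $i$ at which two addresses first
differ. At that position the same permutation, $\iota$ or the identity, is
applied to both letters. Hence the case in Proposition~\ref{p:dist} is
preserved, and so are $\epsilon,\epsilon'$ in case (I).

The exit time is preserved as well. The letter $\ms o$ is never changed. The
position following $\ms w\ms a^{m-1}$ is not active. The position following
$\ms p\,a_1\cdots a_{m-1}$ is active exactly when $e_m\ne e'_m$, so it
carries $a_m$ in $\alpha$ if and only if it carries $a'_m$ in
$\Phi(\alpha)$. Narrowness is preserved because $\iota$ fixes $\ms u$ and
$\ms v$.

Finally, $\Phi$ does not change the positions of $\ms s$ and $\ms z$. By
Lemma~\ref{l:first}(b), all the terms in Proposition~\ref{p:dist} that
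involve tails change by bounded factors.

Let $D$ be the distance of a pair and $D'$ the distance of its image. We
conclude that $D'\asymp D$, unless the pair is narrow with exit time $k_j$
for some $j$. In that case
\begin{equation}\label{eq:distort}
n^{-|x_j-x'_j|}\lesssim D'/D\lesssim n^{|x_j-x'_j|}
\quad\text{and}\quad D,D'\lesssim n^{-k_j}.
\end{equation}
In particular $D=0$ if and only if $D'=0$, so $f$ is a well defined
bijection. It is bi-Lipschitz if $x\sim x'$. The H\"older estimates follow
from \eqref{eq:distort}, since $|x_j-x'_j|\le j$ and $j/k_j\to0$.
\end{proof}

\section{The Connected Case}\label{sec:conn}

\subsection{Connectedness and the OSC}

For $d\in\mathcal G$, the set $nS_d(K_x)$ contains both endpoints of $d$.
Also
\[\pi(\ms p\,a_1a_2\cdots)=\pi(\ms q\,\ms o^\infty),\qquad
\pi(\ms w\,\ms a^\infty)=\pi(\ms u\,\ms o^\infty).\]
So the intersection graph of the first level copies is connected. By Hata's
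criterion~\cite{Ha}, $K_x$ is connected. By Proposition~\ref{p:dist}, two
first level copies have at most one common point.

By Proposition~\ref{p:dist} and Lemma~\ref{l:first}(b), the points
$\pi(\omega\ms p^\infty)$, $\omega\in\A^m$, have mutual distances
$\gtrsim n^{-m}$. Hence a ball of radius $n^{-m}$ meets $S_\omega(K_x)$ for
boundedly many $\omega\in\A^m$. Let $s$ be the similarity dimension. The
mass distribution principle, applied to the image of the uniform Bernoulli
measure, gives $\mathcal H^s(K_x)>0$. By Schief's theorem~\cite{Sc}, this is
equivalent to the OSC.

In view of Proposition~\ref{p:exchange}, only the necessity in
\eqref{eq:main} remains.

\subsection{Necessity}

For $\xi,\eta\in K_x$, let $\delta(\xi,\eta)$ be the infimum of the
diameters of the connected subsets of $K_x$ that contain both points.

\begin{lem}\label{l:turn}
For every $j\ge1$ the following hold.
\begin{enumerate}[\upshape(a)]
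\item If $\delta(\xi,\eta)>2n^{-k_{j+1}}$, then
$\delta(\xi,\eta)\lesssim n^{\ell_j}|\xi-\eta|$.
\item $\delta\bigl(S_{U_j}(1),S_{V_j}(1)\bigr)\gtrsim n^{-k_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose addresses of $\xi$ and $\eta$ and use Proposition~\ref{p:dist}.
Every copy $S_\omega(K_x)$ is connected and has diameter $n^{-|\omega|}$. So
Lemma~\ref{l:first}(b) gives $\delta(\zeta,\epsilon)\lesssim|\zeta-\epsilon|$
for $\zeta\in K_x$ and $\epsilon\in\{0,1\}$. Hence
$\delta(\xi,\eta)\lesssim|\xi-\eta|$ in case (I). The same holds in case
(III), where $\delta(\xi,\eta)\le n^{1-i}$.

In case (II) the two copies of level $i+k-1$ intersect, so
$\delta(\xi,\eta)\le2n^{1-i-k}$. The hypothesis then forces $k<k_{j+1}$, and
so $g_k\ge n^{-\ell_j}$. Therefore $|\xi-\eta|\gtrsim n^{-i-k-\ell_j}$.

(b) Let $\alpha=U_j\ms z^\infty$, and let $\beta$ begin with neither $U_j$
nor $V_j$. We claim that $|\pi(\alpha)-\pi(\beta)|\gtrsim n^{-k_j}$. The
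addresses first differ at some $i\le k_j+1$, so the claim is clear in case
(III). In case (I), we have $\alpha_i\in\{\ms p,\ms a,\ms b\}$, and
$\alpha_{i+1}$ is neither $\ms s$ nor $\ms z$. So the distance is
$\asymp n^{-i}$. In case (II) there are two possibilities. If $i=1$, the
exit time is at most $k_j$, and the pair is not narrow because $\beta$ does
not begin with $V_j$. Otherwise $i=k_j+1$ and $\beta_i=\ms w$, and the exit
time is $1$. This proves the claim.

Thus, within a distance $\asymp n^{-k_j}$ of $S_{U_j}(1)$, the set $K_x$ is
contained in $S_{U_j}(K_x)\cup S_{V_j}(K_x)$. These two compact sets are
disjoint by \eqref{eq:narrow}, and (b) follows.
\end{proof}

Let $f\colon K_x\to K_{x'}$ be a $\Lambda$-bi-Lipschitz bijection. It
distorts $\delta$ by a factor at most $\Lambda$. Let $\xi,\eta$ be the
images of $S_{U_j}(1)$ and $S_{V_j}(1)$. By Lemma~\ref{l:turn}(b),
$\delta'(\xi,\eta)\gtrsim n^{-k_j}/\Lambda$. Since $k_{j+1}-k_j\to\infty$,
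Lemma~\ref{l:turn}(a) applies in $K_{x'}$ for large $j$. With
\eqref{eq:gamma}, it gives
\[n^{-k_j}/\Lambda\lesssim n^{\ell'_j}\Lambda\gamma_j
\le\Lambda n^{\ell'_j-\ell_j-k_j}.\]
Hence $n^{x_j-x'_j}\lesssim\Lambda^2$ for large $j$. By symmetry,
$x\sim x'$. This proves Theorem~\ref{t:main} for the family (a).\qed

\section{The Totally Disconnected Case}\label{sec:cantor}

\subsection{The sets}

Let $\B_0=\{\ms o,\ms v,\ms p,\ms q,\ms a,\ms b,\ms u\}$ and
$\B=\B_0\cup\{\ms z\}$. The maps $S_d$, $d\in\B$, send $[0,1]$ into itself.
Let $T_x=\pi(\B^\N)\subset[0,1]$. For pairs of addresses in $\B^\N$, case
(I) of Proposition~\ref{p:dist} does not occur.

The proof of that proposition shows that two intervals $S_\omega[0,1]$ with
distinct $\omega\in\B^m$ either are disjoint or differ by a translation of
length $\tau_kn^{-m}$ for some $k$. Consequently
\begin{equation}\label{eq:four}
\text{an interval of length $n^{-m}$ meets $S_\omega[0,1]$ for at most four
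$\omega\in\B^m$.}
\end{equation}
Also $T_x$ is covered by $8^m$ intervals of length $n^{-m}$, so
$\Leb(T_x)=0$.

For $\lambda\in(199,199.5)$ let $D_\lambda=\{0,1,\dots,199,\lambda\}$. Let
$C_{\lambda,x}\subset\R^2$ be the attractor of the $208$ similarities
\begin{align*}
(\xi,y)&\mapsto\bigl(\xi/n,\,S_d(y)\bigr),&&d\in\B_0,\\
(\xi,y)&\mapsto\bigl((\xi+h)/n,\,S_{\ms z}(y)\bigr),&&h\in D_\lambda.
\end{align*}
We call $y$ the \emph{height}. We have
$C_{\lambda,x}=\bigcup_{\alpha\in\B^\N}X_\lambda(\alpha)\times\{\pi(\alpha)\}$,
where
\[X_\lambda(\alpha)=\Bigl\{\sum_{i\ge1}h_in^{-i}\colon h_i\in D_\lambda
\text{ if }\alpha_i=\ms z,\ h_i=0\text{ otherwise}\Bigr\}.\]
All these fibers lie in $Z_\lambda=X_\lambda(\ms z^\infty)$. The Hausdorff
distance between $X_\lambda(\alpha)$ and $X_{\lambda'}(\alpha)$ is at most
$|\lambda-\lambda'|$.

The exchange map preserves $\B^\N$, and
$X_\lambda(\Phi(\alpha))=X_\lambda(\alpha)$. So, with $f$ as in
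Proposition~\ref{p:exchange}, the map $(\xi,y)\mapsto(\xi,f(y))$ is a
bijection of $C_{\lambda,x}$ onto $C_{\lambda,x'}$. This proves the
sufficiency in \eqref{eq:main} and the H\"older statement, for every
$\lambda$ and every schedule.

\subsection{Tiles and null sets}

We use the following result.

\begin{thm*}[Gr\"ochenig and Haas~\cite{GH}]
Let $D\subset\Z$ be a complete residue system modulo $n$, with $0\in D$ and
$\gcd D=1$. Then the compact set $\{\sum_{i\ge1}d_in^{-i}\colon d_i\in D\}$
has Lebesgue measure $1$, and its integer translates cover $\R$.
\end{thm*}

Call a reduced fraction $P/Q\in(199,199.5)$ \emph{good} if $\gcd(Q,n)=1$ and
$P\equiv-Q\pmod n$. Then $QD_{P/Q}$ satisfies the hypotheses of the theorem.
So $\Leb(Z_{P/Q})=1/Q$, and $Z_{P/Q}$ contains an interval by Baire's
theorem.

\begin{lem}\label{l:dense}
Good numbers are dense in $(199,199.5)$. For each $t>0$, the set
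$\{\lambda\colon\Leb(Z_\lambda)<t\}$ is open and dense in this interval.
\end{lem}

\begin{proof}
For a large prime $Q$, the good numbers with denominator $Q$ are spaced
$n/Q$ apart. This proves the first assertion.

The set in the second assertion is open, since $\Leb$ is upper
semicontinuous on compact sets. The numbers
$\lambda=199+\sum_{i=1}^rd_in^{-i}$ with integers $|d_i|\le100$ are dense.
For such $\lambda$, write $d_i^\pm=\max(\pm d_i,0)$. The digit strings
$(\lambda,d_1^-,\dots,d_r^-)$ and $(199,d_1^+,\dots,d_r^+)$ have the same
value. Thus $Z_\lambda$ is covered by fewer than $n^{r+1}$ translates of
$n^{-r-1}Z_\lambda$, and $\Leb(Z_\lambda)=0$.
\end{proof}

\subsection{Long chains}

An \emph{$\eps$-chain} is a finite sequence of points in which consecutive
points are at distance at most $\eps$. The first lemma says that long chains
occur only near special heights. The second describes the distances between
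these heights.

\begin{lem}\label{l:chain}
Let $\lambda_0$ be good and let $1\le m<M$ be integers. There is
$\eps\in(0,n^{-M})$ with the following property. For every schedule, every
$x$ and every $\lambda$ with $|\lambda-\lambda_0|\le\eps$, each $\eps$-chain
in $C_{\lambda,x}$ of diameter at least $3n^{-m}$ has all its heights within
$2n^{-M}$ of $S_\omega(1)$, for some $\omega\in\B^m$.
\end{lem}

\begin{proof}
Write $\lambda_0=P/Q$. If $\alpha_i\ne\ms z$, then $X_{\lambda_0}(\alpha)$
lies in the closed set
\[\Pi_i=n^{1-i}Q^{-1}\Z+n^{-i}Z_{\lambda_0}.\]
This set has period $n^{1-i}/Q$ and density at most $1/n$. Choose $\eps$ so
small that the closed $2\eps$-neighbourhood of $\Pi_i$ has density at most
$2/n$ for all $m<i\le M$.

If $\eps\le n^{-r}$, the $\eps$-neighbourhood of $T_x$ has measure at most
$3(8/n)^r$. So we can also require, uniformly in the schedule and in $x$,
that $\eps$-chains in $T_x$ have diameter at most $n^{-M}$.

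Take a chain as in the statement. Its heights lie in an interval $H$ of
length $n^{-M}$. Its horizontal projection therefore has diameter at least
$2n^{-m}$, and the $\eps$-neighbourhood of this projection contains an
interval $J$ of length $n^{-m}$. This length is a multiple of the period of
$\Pi_i$ for every $i>m$.

By \eqref{eq:four}, at most four words of length $M$ have intervals meeting
$H$. Suppose each of them had a letter other than $\ms z$ at some position
in $(m,M]$. Then $J$ would be covered by the $2\eps$-neighbourhoods of at
most four of the $\Pi_i$, which is impossible since $8/n<1$. So one of the
words is $\omega\ms z^{M-m}$ with $\omega\in\B^m$. Its interval meets $H$
and contains $S_\omega(1)$.
\end{proof}

\begin{lem}\label{l:heights}
Let $m<k_{j+1}$, let $\omega,\omega'\in\B^m$ be distinct, and put
$D=|S_\omega(1)-S_{\omega'}(1)|$. Then either $D\gtrsim n^{-m-\ell_{j-1}}$
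or $D\lesssim n^{-k_j-\ell_j}$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{p:dist} to $\omega\ms z^\infty$ and
$\omega'\ms z^\infty$. We have $i\le m$, and in case (II) also
$i+k\le m+1$. So $D\gtrsim n^{-m}$, unless the pair is narrow and both tails
in \eqref{eq:narrow} equal $\ms z^\infty$. In that case
$D\asymp n^{-i-k}g_k$ and $i+k\le m$. If $k=k_j$, the second alternative
holds. Otherwise $g_k\ge n^{-\ell_{j-1}}$, and the first one holds.
\end{proof}

\subsection{The choice of $\lambda$ and of the schedule}

Put $W_0=(199,199.5)$, $k_1=1$ and $L_0=0$, and enumerate the rationals.
Given an open interval $W_{j-1}$ and the integers $k_j$ and $L_{j-1}$, make
the following choices in order.
\begin{enumerate}[(1)]
\item Take a good $\lambda_j\in W_{j-1}$, and $\rho_j>0$ such that
$n^{-k_j-1}Z_{\lambda_j}$ contains a closed interval of length $\rho_j$.
\item Take $m_j\ge1$ with $3n^{-m_j}\le\rho_j/(2j)$.
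\item Put $L_j=m_j+L_{j-1}+2j$, \ $M_j=k_j+L_j+2j$ and $k_{j+1}=M_j+1$.
\item Let $\eps_j$ be given by Lemma~\ref{l:chain} for $\lambda_j,m_j,M_j$.
\item Using Lemma~\ref{l:dense}, take a nonempty open interval $W_j$ with
$\overline{W_j}\subset W_{j-1}$ that omits the $j$th rational, and on which
\[|\lambda-\lambda_j|\le\eps_j/(4j),\qquad\Leb(Z_\lambda)<1/j.\]
\end{enumerate}
This defines a schedule. Let $\lambda\in\bigcap_jW_j$, and put
$C_x=C_{\lambda,x}$. None of the choices depends on $x$.

We have $\Leb(Z_\lambda)=0$, so $C_x\subset Z_\lambda\times T_x$ is totally
disconnected. Suppose that two words in the IFS define the same map. Their
height words agree, by the observation preceding \eqref{eq:four}. Since
$\lambda$ is irrational, the digit $\lambda$ occurs at the same positions in
both. The remaining digits then agree by uniqueness of finite expansions in
base $n$. So there are no exact overlaps.

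\subsection{Necessity}

Let $f\colon C_x\to C_{x'}$ be a $\Lambda$-bi-Lipschitz bijection, and let
$j\ge\Lambda$ be large. By \eqref{eq:gamma} and (3),
\begin{equation}\label{eq:scales}
\eps_j<n^{-M_j}\le n^{2-j}\gamma_j,\qquad
\gamma_j\le n^{-L_j}\le n^{-j}\,n^{-m_j-\ell'_{j-1}}.
\end{equation}

The fibers over $U_j\ms z^\infty$ and $V_j\ms z^\infty$ are both equal to
$n^{-k_j-1}Z_\lambda$. Divide the interval in (1) into steps of length at
most $\eps_j/(2j)$, and move each division point by at most $\eps_j/(4j)$
into this fiber. We obtain an $(\eps_j/j)$-chain $A$ in the fiber, of
diameter at least $\rho_j/2$. Hence
\[A_1=f\bigl(A\times\{S_{U_j}(1)\}\bigr)\quad\text{and}\quad
A_2=f\bigl(A\times\{S_{V_j}(1)\}\bigr)\]
are $\eps_j$-chains in $C_{x'}$ of diameter at least $3n^{-m_j}$. By
Lemma~\ref{l:chain}, their heights lie within $2n^{-M_j}$ of points
$y_1=S'_{\omega_1}(1)$ and $y_2=S'_{\omega_2}(1)$, respectively, where
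$\omega_1,\omega_2\in\B^{m_j}$.

Corresponding points of $A_1$ and $A_2$ are at distance at most
$\Lambda\gamma_j$. So $|y_1-y_2|\le\Lambda\gamma_j+4n^{-M_j}$.

The horizontal projections of $A_1$ and $A_2$ have diameter at least
$2n^{-m_j}$, which exceeds $\Lambda\gamma_j$. Therefore their convex hulls
intersect. Since the projections are $\eps_j$-chains, some point of $A_1$
and some point of $A_2$ have horizontal distance at most $\eps_j$. But
$\dist(A_1,A_2)\ge\gamma_j/\Lambda$. So
$|y_1-y_2|\ge\gamma_j/\Lambda-5n^{-M_j}$. By \eqref{eq:scales}, for large
$j$,
\[\gamma_j/(2\Lambda)\le|y_1-y_2|\le2\Lambda\gamma_j.\]

In particular $\omega_1\ne\omega_2$, and Lemma~\ref{l:heights} applies to
$x'$. The upper bound and \eqref{eq:scales} exclude its first alternative
for large $j$. Hence $\gamma_j\lesssim\Lambda n^{-k_j-\ell'_j}$. By
\eqref{eq:gamma}, this means that $n^{x'_j-x_j}\lesssim\Lambda$. By
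symmetry, $x\sim x'$. This proves Theorem~\ref{t:main} for the family
(b).\qed

\section{The Case of the Line}\label{sec:line}

\subsection{The sets}

For $d\in\B_0$, let $h_d(y)=(y+t_d)/n$, where $t_d$ is the left endpoint of
$d$. Thus $h_d=S_d$ on $\R$, except that $h_{\ms v}$ preserves orientation.
Put
\[I^-=[0,2/n],\qquad I^+=[1-2/n,1],\qquad I=I^-\cup I^+.\]
By the contraction principle there is a unique compact set $F_x\subset[0,1]$
with
\[F_x=I\cup\bigcup_{d\in\B_0}h_d(F_x).\]
Since $I\subset F_x\subset[0,1]$, the sets $F_x+m/n$, $0\le m\le n$, have
union $[0,2]$. Hence $F_x$ is the attractor of the seven maps $h_d$ together
with the $404$ maps
\[y\mapsto(y+m/n)/n,\qquad y\mapsto(y+199+m/n)/n\qquad(0\le m\le n).\]

An address is now either an infinite word over $\B_0$, or a finite word
$\omega$ over $\B_0$ followed by a \emph{terminal letter} $y\in I$. In the
second case $\pi(\omega y)=h_\omega(y)$. Every point of $F_x$ has an
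address. Definitions~\ref{d:exit} and~\ref{d:Phi} apply unchanged, with
$\iota$ fixing the terminal letters.

\begin{lem}\label{l:line}
Let $\alpha,\beta$ first differ at position $i$, and let
$D=|\pi(\alpha)-\pi(\beta)|$. If $\alpha_i$ and $\beta_i$ are both terminal,
then $D=n^{1-i}|\alpha_i-\beta_i|$. If $(\alpha_i,\beta_i)=(\ms p,\ms q)$,
with exit time $k$, then $D\asymp n^{-i-k}$ unless the pair is narrow, in
which case
\[D\asymp n^{-i-k}\bigl(g_k+(1-\pi(\sigma^{i+k}\alpha))
+\pi(\sigma^{i+k}\beta)\bigr).\]
Up to exchanging $\alpha$ and $\beta$, we have $D\asymp n^{-i}$ in all other
cases.
\end{lem}

\begin{proof}
The first assertion is clear. The segments of $\B_0$ and the two intervals
of $nI$ are at mutual distance at least $1$, except for $\ms p$ and $\ms q$.
This gives the last assertion.

The set $nI=[0,2]\cup[199,201]$ is a union of edges of $\mathcal G$. So
Lemma~\ref{l:overlap} also covers the terminal letters, and the proof of
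case (II) of Proposition~\ref{p:dist} applies. The only difference is that
the end of $\ms v$ facing $\ms u$ is now the image of $0$. This replaces
$1-\pi(\sigma^{i+k}\beta)$ by $\pi(\sigma^{i+k}\beta)$.
\end{proof}

\subsection{Sufficiency}

As in Proposition~\ref{p:exchange}, the map $\Phi$ preserves the position
$i$, the case, the exit time and narrowness. A tail that begins with a
terminal letter is not changed by $\Phi$. A tail that begins with a letter
of $\B_0$ has its value in $[20/n,181/n]$, both before and after applying
$\Phi$.

By Lemma~\ref{l:line}, distances therefore change by bounded factors, except
for narrow pairs with exit time $k_j$, which satisfy \eqref{eq:distort}. So
$\Phi$ induces a bijection $F_x\to F_{x'}$ with the H\"older property of
Theorem~\ref{t:main}, and this bijection is bi-Lipschitz if $x\sim x'$.

\subsection{Necessity}

Let $J=h_\omega(I^\pm)$, where $\omega$ is a word over $\B_0$. Its length is
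$|J|=2n^{-|\omega|-1}$. Compare an address $\omega y$ of a point of $J$ with
an address of a point outside $J$. In Lemma~\ref{l:line} we have
$i\le|\omega|+1$, and $i+k\le|\omega|+1$ if there is an exit time. Hence
\begin{equation}\label{eq:isol}
\dist(J,F_x\setminus J)\gtrsim n^{-\ell_j}|J|
\qquad\text{if }|\omega|<k_{j+1}.
\end{equation}
So each $J$ is a connected component of $F_x$. The points with infinite
addresses form a null set, so these intervals are all the nontrivial
components.

Let $f\colon F_x\to F_{x'}$ be a $\Lambda$-bi-Lipschitz bijection, and take
$J=h_{U_j}(I^+)$. Then $|J|=2n^{-k_j-2}$, and the point
$h_{V_j}(0)\in F_x\setminus J$ is at distance $\gamma_j$ from $J$. The image
$f(J)$ is a component of length at least $|J|/\Lambda$. For large $j$ its
word is therefore shorter than $k_{j+1}$. By \eqref{eq:isol} for $x'$,
\[n^{-\ell'_j}|J|/\Lambda\lesssim
\dist\bigl(f(J),F_{x'}\setminus f(J)\bigr)\le\Lambda\gamma_j.\]
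By \eqref{eq:gamma}, $n^{x_j-x'_j}\lesssim\Lambda^2$ for large $j$. By
symmetry, $x\sim x'$. This completes the proof of
Theorem~\ref{t:main}.\qed

\subsection{Proof of Proposition~\ref{p:three}}

Kenyon~\cite{Ke} proved that $\Leb(G_\lambda)=0$ for irrational $\lambda$,
and that $\Leb(G_{P/Q})>0$ for reduced fractions with $3\mid P+Q$. So every
interval of parameters contains two that give inequivalent sets.

By the Arzel\`a--Ascoli theorem, the pairs $(\lambda,\mu)\in(0,1)^2$ for
which there is a $\Lambda$-bi-Lipschitz bijection $G_\lambda\to G_\mu$ form
a closed set. By the previous paragraph, this set has empty interior. Thus
Lipschitz equivalence is a meagre relation on the irrationals in $(0,1)$.
Mycielski's theorem~\cite{My} states that a meagre equivalence relation on a
perfect Polish space has a perfect set of pairwise inequivalent points. This
proves the proposition.\qed

\end{document}
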